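\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}

\title{Complete Systems of Skew Pl\"ucker Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aokage, Shinkawa and Yamada proved a skew version of the $m$-relative Pl\"ucker relations for hooks and even $m$. We determine all skew Pl\"ucker relations, for arbitrary partitions, every $m$ and any number of exchanged indices. We also determine the relations that hold for one separated pair of outer sequences, show that a single relation detects the modified KP hierarchy, and classify the skew Pl\"ucker relations for Schur's $Q$-functions.
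\end{abstract}

\section{Introduction}

Let $n\geq1$ and $m\geq0$ be integers. We work over $\C$. For variables $u=(u_1,u_2,\dots)$, write $\eta(u,z)=\sum_{j\geq1}u_jz^j$ and ${\rm e}^{\eta(u,z)}=\sum_j h_jz^j$. Then $h_j=0$ for $j<0$, and $h_1,h_2,\dots$ are algebraically independent. For sequences $A=(a_i)$ and $B=(b_j)$ of $p$ non-negative integers, put $S_{A/B}=\det(h_{a_i-b_j})$. A partition $\mu$ with at most $p$ parts is encoded by
\[
\mu[p]=(\mu_p,\ \mu_{p-1}+1,\ \dots,\ \mu_1+p-1),
\]
and we write $S_{A/\mu}=S_{A/\mu[p]}$ and $S_A=S_{A/\varnothing}$. By the Jacobi--Trudi formula \cite{mac}, $S_{\lambda[p]/\mu}$ is the skew Schur function of shape $\lambda/\mu$.

Take increasing sequences $K=(k_0,\dots,k_{n-2})$ and $L=(\ell_0,\dots,\ell_{n+m})$. For partitions $\mu$ and $\nu$, which always have at most $n$ and $n+m$ parts respectively, consider
\begin{equation}\label{xi1}
\xi_{K,L}(\mu,\nu)=\sum_{i=0}^{n+m}(-1)^iS_{k_0\dots k_{n-2}\ell_i/\mu}\cdot S_{\ell_0\dots\widehat{\ell_i}\dots\ell_{n+m}/\nu}.
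\end{equation}
The identity $\xi_{K,L}(\varnothing,\varnothing)=0$ is the relative Pl\"ucker relation. The same quadratic equations, imposed on the Schur coefficients of two $\tau$-functions, give the $m$-th modified KP hierarchy \cite{jm}. By a \emph{skew Pl\"ucker relation} of degree $N$ we mean an identity
\[
\sum_{|\mu|+|\nu|=N}c_{\mu\nu}\,\xi_{K,L}(\mu,\nu)=0,\qquad c_{\mu\nu}\in\C,
\]
that holds for all $K$ and $L$. For instance, when $n=2$ and $m=0$,
\begin{equation}\label{four}
\xi_{K,L}((2,2),\varnothing)+\xi_{K,L}((2,1),(1))+\xi_{K,L}((1),(2,1))+\xi_{K,L}(\varnothing,(2,2))=0.
\end{equation}

Aokage, Shinkawa and Yamada \cite{asy} found several short relations in which $\mu$ and $\nu$ are hooks. From these they deduced their main theorem: if $m$ is even, the sum of \eqref{xi1} over all pairs of hooks of total size $N$ vanishes. They left open the connection with $\tau$-functions and the case of $Q$-functions.

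Section~\ref{s2} recalls their theorem and extends \eqref{xi1} to the exchange of $r$ indices. Our main result is Theorem~\ref{main} in Section~\ref{s3}. We attach to each pair $(\mu,\nu)$ an explicit set $Y(\mu,\nu)$ of pairs, and for $r=1$ we prove that the identities
\[
\sum_{(\mu',\nu')\in Y(\mu,\nu)}\xi_{K,L}(\mu',\nu')=0,\qquad\text{where }\mu_p\geq\nu_{p+m}\text{ for all }p\geq1,
\]
form a basis of all skew Pl\"ucker relations. If $n\geq N$, there are $p_2(N)-p_2(N-m-1)$ of them in degree $N$, where $p_2$ counts pairs of partitions. The theorem also gives all relations that hold for one given pair $(K,L)$, under a separation condition which almost all pairs satisfy. The theorem of \cite{asy} and its counterpart for odd $m$ follow. In Section~\ref{s4} we show, with no separation condition, that one relation of product type is equivalent to the whole modified KP hierarchy. In Section~\ref{s5} we prove that the $Q$-functions have exactly $p(N)$ independent skew Pl\"ucker relations of degree $N$, where $p(N)$ is the number of partitions of $N$.

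The closest other work concerns minors of a generic matrix. A proposed quadratic identity for such minors can be tested by comparing non-crossing matchings, by results of Rhoades and Skandera \cite{rs} and of Danilov, Karzanov and Koshevoy \cite{dkk}; see also \cite{fk,ful}. Each relation in our basis could be verified in that way. The test is also necessary for Schur functions when all row indices are so far apart that the Jacobi--Trudi matrix is generic, by an observation of Fulmek \cite{ful}. That argument does not apply to Theorems~\ref{main}(2) and~\ref{tau}, where the rows may be consecutive and the entries repeat. Two of our tools are known: the $\mathfrak{sl}_2$-action of Section~\ref{s2} is skew Howe duality \cite{howe}, and the bracket basis of Section~\ref{s3} is, up to signs, the specialization of the dual canonical basis of \cite{fkh}. Similar bases for null designs appear in \cite{gll}.

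\section{Relative Pl\"ucker relations}\label{s2}

We identify a finite set of non-negative integers with its increasing sequence. For disjoint sets $I$ and $J$, let $\sgn(I,J)$ be the sign of the permutation that sorts the concatenation $(I,J)$.

Fix $r$ with $1\leq r\leq n$, and let $|K|=n-r$ and $|L|=n+m+r$. Put $R=\mu[n]$, $W=\nu[n+m]$ and $H_{A,B}=(h_{y-x})_{y\in A,\,x\in B}$. We define
\begin{equation}\label{xir}
\xi_{K,L}(\mu,\nu)=\sum_{I\subset L,\ |I|=r}\sgn(I,L\setminus I)\,S_{(K,I)/\mu}\cdot S_{(L\setminus I)/\nu}
=\det\begin{pmatrix}H_{K,R}&0\\ H_{L,R}&H_{L,W}\end{pmatrix}.
\end{equation}
The second equality is the Laplace expansion along the first $n$ columns. For $r=1$ this is \eqref{xi1}, and the determinant is the one used in \cite{asy}. Skew Pl\"ucker relations are defined for general $r$ as before. Let $X_N$ be the set of pairs of hooks of total size $N$, where $\varnothing$ counts as a hook.

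\begin{Theorem}[\cite{asy}]\label{old}
Let $r=1$ and let $m$ be even. Then $\sum_{(\mu,\nu)\in X_N}\xi_{K,L}(\mu,\nu)=0$ for all $K$, $L$ and $N$.
\end{Theorem}

Let $V$ be the vector space with basis $e_0,e_1,\dots$, and let $V_M$ be the span of $e_0,\dots,e_{M-1}$. The increasing products $e_A$ form a basis of $\bigwedge V$. Put $\V_{a,b}=\bigwedge^aV\otimes\bigwedge^bV$. We write $\langle\ ,\ \rangle$ for the bilinear forms in which the $e_A$, or the $e_A\otimes e_B$, are orthonormal. Let $\psi_x$ be left multiplication by $e_x$, let $\psi_x^*$ be its transpose, and put
\[
E=\sum_{x\geq0}\psi_x\otimes\psi_x^*,\qquad F=\sum_{x\geq0}\psi_x^*\otimes\psi_x.
\]
For arbitrary vectors $w_1,\dots,w_a$ and $g\in\bigwedge V$, we have
\begin{equation}\label{F}
F(w_1\wedge\dots\wedge w_a\otimes g)=\sum_{i=1}^a(-1)^{i-1}\,w_1\wedge\dots\wedge\widehat{w_i}\wedge\dots\wedge w_a\otimes w_i\wedge g.
\end{equation}

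The operators $E$ and $F$ are transposes of each other, and the anticommutation relations give $[E,F]=a-b$ on $\V_{a,b}$. Both preserve the span of the $e_A\otimes e_B$ with given intersection $A\cap B$ and symmetric difference $A\triangle B$. We call this span a \emph{block}. Each block is a finite-dimensional $\mathfrak{sl}_2$-module. For $a\leq b$, we therefore have an orthogonal decomposition
\begin{equation}\label{dec}
\V_{a,b}=\bigoplus_{j=0}^aU^j_{a,b},\qquad U^j_{a,b}=E^j(\ker F\cap\V_{a-j,b+j}).
\end{equation}
The operator $F$ kills $U^0_{a,b}$ and maps $U^j_{a,b}$ bijectively onto $U^{j-1}_{a-1,b+1}$ for $j\geq1$. Hence $F^k\colon\V_{a,b}\to\V_{a-k,b+k}$ is surjective, and inside $\V_{a,b}$ we have
\begin{equation}\label{kerim}
\ker F^k=\bigoplus_{j<k}U^j_{a,b},\qquad \im E^k=\bigoplus_{j\geq k}U^j_{a,b}.
\end{equation}

Give $e_A\otimes e_B$ the degree $\sum_{x\in A}x+\sum_{x\in B}x-\binom n2-\binom{n+m}2$. This degree is preserved by $E$ and $F$, and it equals $|\mu|+|\nu|$ on $e_{\mu[n]}\otimes e_{\nu[n+m]}$. The Hilbert series of $\V_{n-j,n+m+j}$ is
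\[
G_j(q)=\frac{q^{j(m+j)}}{(q)_{n-j}\,(q)_{n+m+j}},\qquad (q)_p=(1-q)\cdots(1-q^p),
\]
with $G_j=0$ for $j>n$.

For $c=\sum c_{\mu\nu}\,e_{\mu[n]}\otimes e_{\nu[n+m]}\in\V_{n,n+m}$, we write $\xi_{K,L}(c)=\sum c_{\mu\nu}\,\xi_{K,L}(\mu,\nu)$. Put $v_y=\sum_xh_{y-x}e_x$, and let $v_A$ be the increasing product of the $v_y$, $y\in A$. Thus $\langle e_B,v_A\rangle=S_{A/B}$.

\begin{Proposition}\label{pair}
With a sign that depends only on $n$ and $r$, we have
\[
\xi_{K,L}(c)=\pm\frac1{r!}\,\langle F^rc,\ v_K\otimes v_L\rangle .
\]
\end{Proposition}

\begin{proof}
Expanding the determinant \eqref{xir} along its first $n-r$ rows gives
\[
\xi_{K,L}(\mu,\nu)=\sum_{I\subset R,\ |I|=r}\sgn(R\setminus I,I)\,S_{K/(R\setminus I)}\cdot S_{L/(I,W)}.
\]
On the other hand, \eqref{F} gives
\[
F^r(e_R\otimes e_W)=(-1)^{r(r-1)/2+r(n-r)}\,r!\sum_{I\subset R,\ |I|=r}\sgn(R\setminus I,I)\,e_{R\setminus I}\otimes e_I\wedge e_W.
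\]
Pair this with $v_K\otimes v_L$.
\end{proof}

\section{Skew Pl\"ucker relations}\label{s3}

Let $A$ and $B$ be finite sets with $|A|\leq|B|$. Read $A\triangle B$ in increasing order. Write a left bracket for each element of $B\setminus A$ and a right bracket for each element of $A\setminus B$, and match the brackets as usual. The \emph{defect} $\df(A,B)$ is the number of unmatched right brackets. Let $Y(A,B)$ be the set of pairs obtained from $(A,B)$ by choosing some of the matched pairs and exchanging their two members between $A$ and $B$. We put
\[
[A,B]=\sum_{(A',B')\in Y(A,B)}e_{A'}\otimes e_{B'}.
\]
Taking $(A,B)=(\mu[n],\nu[n+m])$ defines $\df(\mu,\nu)$ and a set $Y(\mu,\nu)$ of pairs of partitions.

The defect is at most $j$ exactly when $|A\cap[0,x]|\leq|B\cap[0,x]|+j$ for all $x$. This says that, for each $k>j$, the $k$-th element of $A$ is at least the $(k-j)$-th element of $B$. Hence
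\begin{equation}\label{defect}
\df(\mu,\nu)\leq j\iff \nu_{p+m+j}\leq\mu_p+j\quad\text{for all }p\geq1.
\end{equation}

\begin{Proposition}\label{bracket}
Let $0\leq j\leq a\leq b$. The vectors $[A,B]$ form a basis of $\V_{a,b}$, and the following subspaces of $\V_{a,b}$ are equal:
\begin{enumerate}
\item[$(1)$] the span of the $[A,B]$ with $\df(A,B)\leq j$;
\item[$(2)$] the span of the tensors $\alpha\wedge\beta\otimes\alpha\wedge\beta'$, where $\alpha$ is a product of $a-j$ vectors, $\beta\in\bigwedge^jV$ and $\beta'\in\bigwedge^{b-a+j}V$;
\item[$(3)$] the kernel of $F^{j+1}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
An exchange lowers the sum of the elements of $A$. So the $[A,B]$ are unitriangular with respect to the $e_A\otimes e_B$, and they form a basis.

(i) We show $(1)\subset(2)$. Let $x_1<y_1,\ \dots,\ x_k<y_k$ be the matched pairs. Let $A_0$ and $B_0$ be the sets of unmatched elements of $A\setminus B$ and $B\setminus A$. For scalars $\theta_i$, put
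\[
\alpha=e_{A\cap B}\wedge(e_{y_1}+\theta_1e_{x_1})\wedge\dots\wedge(e_{y_k}+\theta_ke_{x_k}).
\]
Since $|A_0|\leq j$, the tensor $\alpha\wedge e_{A_0}\otimes\alpha\wedge e_{B_0}$ lies in (2). So does its coefficient of $\theta_1\cdots\theta_k$, which is $\sum\pm e_{A'}\otimes e_{B'}$, summed over $Y(A,B)$. Exchanging $x_i$ and $y_i$ multiplies the sign by $(-1)^{|A'\cap J|+|B'\cap J|}$, where $J$ is the open interval $(x_i,y_i)$. The exponent is even, because the elements of $A\cap B$ are counted twice and the brackets in $J$ are matched with each other. Thus the coefficient is $\pm[A,B]$.

(ii) We show $(2)\subset(3)$. In \eqref{F}, moving a factor of $\alpha$ gives zero. So $F$ sends $\alpha\wedge\beta\otimes\alpha\wedge\beta'$ to a sum of tensors of the same form in which the degree of $\beta$ is lower by one.

(iii) We compare dimensions in a block. Let $k=|A\triangle B|$ and $s=|A\setminus B|$. Since $F^{j+1}$ is surjective, its kernel in this block of $\V_{a,b}$ has dimension $\binom ks-\binom k{s-j-1}$. By the reflection principle, exactly $\binom k{s-j-1}$ of the $\binom ks$ bracket words have defect greater than $j$. Hence (1) and (3) have the same dimension in each block.
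\end{proof}

To handle repeated entries of the Jacobi--Trudi matrix, we use the injective linear map on forms of degree $p$ in $h_1,h_2,\dots$ given by
\[
\phi(h_{j_1}\cdots h_{j_p})=\sum_{\pi\in\mathfrak S_p}t_{\pi(1)}^{j_1}\cdots t_{\pi(p)}^{j_p}.
\]
For a given $M$, let $\bar v_A$ denote the projection of $v_A$ to $\bigwedge V_M$.

\begin{Proposition}\label{indep}
Let $A$ be a set of $p$ integers, all at least $M$. Then the $S_{A/B}$ with $B\subset[0,M-1]$ and $|B|=p$ are linearly independent. Equivalently, the values of $\bar v_A$ span $\bigwedge^pV_M$ as the $h_j$ range over $\C$.
\end{Proposition}

\begin{proof}
Expanding the determinants shows that
\[
\phi(S_{A/B})=\det(t_i^{\,y})_{1\leq i\leq p,\ y\in A}\cdot\det(t_i^{-x})_{1\leq i\leq p,\ x\in B}.
\]
The first factor is non-zero and does not depend on $B$. The second factors are linearly independent, since no two of them share a monomial.
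\end{proof}

We call $(K,L)$ \emph{$M$-separated} if all elements of $K\cup L$ are at least $M$, and any two of them differ by at least $M$ unless both lie in $K\setminus L$ or both lie in $L\setminus K$. For example, $K$ and $L$ may be two intervals at distance $M$. Among the pairs contained in $[0,J]$ with a given value of $|K\cap L|$, the proportion of $M$-separated ones tends to $1$ as $J\to\infty$.

\begin{Theorem}\label{main}
Let $m\geq0$, $1\leq r\leq n$, $N\geq0$ and $M=N+n+m$.
\begin{enumerate}
\item[$(1)$] If $\df(\mu,\nu)<r$, then for all $K$ and $L$,
\begin{equation}\label{basic}
\sum_{(\mu',\nu')\in Y(\mu,\nu)}\xi_{K,L}(\mu',\nu')=0.
\end{equation}
These identities form a basis of the space of skew Pl\"ucker relations. That space is $\ker F^r$, and its Hilbert series is $G_0(q)-G_r(q)$.
\item[$(2)$] Let $(K,L)$ be one $M$-separated pair, and put $i=|K\setminus L|$. For $c$ of degree $N$,
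\[
\xi_{K,L}(c)=0\iff c\in\ker F^r\oplus\im E^{r+i+1}.
\]
The dimension of the span of the $\xi_{K,L}(\mu,\nu)$ with $|\mu|+|\nu|=N$ is the coefficient of $q^N$ in $G_r(q)-G_{r+i+1}(q)$.
\item[$(3)$] If moreover $K\cap L=\varnothing$, then every relation of degree $N$ that holds for this pair holds for all pairs. The $\xi_{K,L}(\mu,\nu)$ with $|\mu|+|\nu|=N$ and $\df(\mu,\nu)\geq r$ form a basis of the span in~$(2)$.
\end{enumerate}
\end{Theorem}

The additional relations in (2) are Pl\"ucker relations in the inner sequences. Indeed, $E^k(e_A\otimes e_B)$ equals $\pm k!\sum\sgn(I,B\setminus I)\,e_A\wedge e_I\otimes e_{B\setminus I}$, summed over the $k$-subsets $I$ of $B$.

\begin{proof}
(1) If $F^rc=0$, then $\xi_{K,L}(c)=0$ by Proposition~\ref{pair}. Conversely, $v_K\otimes v_L=e_K\otimes e_L$ at $u=0$, so a relation valid for all $K$ and $L$ satisfies $F^rc=0$. The basis is given by Proposition~\ref{bracket}, and the Hilbert series follows from the surjectivity of $F^r$.

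(2) Since $c$ has degree $N$, the tensors $c$ and $F^rc$ involve only $e_0,\dots,e_{M-1}$. Hence
\[
\xi_{K,L}(c)=\pm\frac1{r!}\bigl\langle F^rc,\ \bar v_{K\cap L}\wedge\bar v_{K\setminus L}\otimes\bar v_{K\cap L}\wedge\bar v_{L\setminus K}\bigr\rangle.
\]
The coordinates of $\bar v_y$ are $h_y,h_{y-1},\dots,h_{y-M+1}$. By separation, $\bar v_{K\setminus L}$, $\bar v_{L\setminus K}$ and the individual vectors $\bar v_y$ with $y\in K\cap L$ depend on pairwise disjoint sets of variables. The vectors $\bar v_y$ take arbitrary values in $V_M$. By Proposition~\ref{indep}, the values of $\bar v_{K\setminus L}$ and of $\bar v_{L\setminus K}$ span the corresponding exterior powers, and the pairing is linear in each of these two.

Therefore $\xi_{K,L}(c)=0$ if and only if $F^rc$ is orthogonal to the space (2) of Proposition~\ref{bracket}, with $(a,b,j)=(n-r,n+m+r,i)$. Here we may pass from $V_M$ to $V$, because the other coordinates do not affect the pairing. That space is $\ker F^{i+1}$. By \eqref{dec} and \eqref{kerim}, the condition means that $F^rc$ has no component in $U^0,\dots,U^i$. Equivalently, $c$ has no component in $U^r,\dots,U^{r+i}$, which is the assertion. The dimension formula follows because $\bigoplus_{j\geq k}U^j_{n,n+m}$ has Hilbert series $G_k$.

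(3) Now $r+i+1=n+1$, so $\im E^{r+i+1}=0$ in $\V_{n,n+m}$. By unitriangularity, the $[R,W]$ of defect less than $r$ and the $e_R\otimes e_W$ of defect at least $r$ together form a basis of $\V_{n,n+m}$. This proves the last statement.
\end{proof}

\begin{Remark}\label{sharp}
For $r<n$, a distance of order $N$ is necessary in (3). Put $d=2n+m$ and $J=\max(K\cup L)$, and suppose that $K\cup L$ has diameter $o(N)$ as $N\to\infty$. Each $\xi_{K,L}(\mu,\nu)$ of degree $N$ is a combination of products $h_{J-a_1}\cdots h_{J-a_d}$, where the $a_i\geq0$ have a fixed sum $N+o(N)$. There are at most $(1+o(1))N^{d-1}/(d!\,(d-1)!)$ such products. The coefficient of $q^N$ in $G_r$ is asymptotically $\binom d{n-r}$ times as large. So such a pair satisfies further relations when $N$ is large.
\end{Remark}

We now return to hooks. The following corollary contains Theorem~\ref{old} and removes its parity assumption.

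\begin{Corollary}\label{hook}
Let $r=1$. For $\kappa,z,w\in\C$ with $zw\neq0$, put $\theta=-z/w$ and
\[
f_\varnothing=\kappa,\qquad f_{(a,1^b)}=z^aw^b,\qquad g_\varnothing=\kappa+\sum_{k=1}^m\theta^k,\qquad g_{(a,1^b)}=\theta^mz^aw^b.
\]
Then, for every $m\geq0$ and all $K$, $L$ and $N$,
\[
\sum_{(\mu,\nu)\in X_N}f_\mu\, g_\nu\,\xi_{K,L}(\mu,\nu)=0.
\]
For odd $m$, the identity of Theorem~{\rm\ref{old}} holds once the pairs with $\nu=\varnothing$ are deleted. Without the deletion, it holds for all $K$ and $L$ if and only if $N\leq m$.
\end{Corollary}

\begin{proof}
Let $M=N+n+m$ and $\varepsilon\neq0$, and put
\[
e'_x=e_x+\varepsilon^{-1}\theta^{1-n}(-w)^{-x}\sum_{y<M}z^ye_y,\qquad \alpha_p=\varepsilon\,e'_0\wedge\dots\wedge e'_{p-1}.
\]
The set $(a,1^b)[p]$ arises from $\varnothing[p]$ on replacing $p-1-b$ by $p-1+a$. Thus only hooks occur in $\alpha_p$. The coefficient of the empty hook is $\varepsilon+\theta^{1-n}(1+\theta+\dots+\theta^{p-1})$, and that of $(a,1^b)$ is $\theta^{p-n}z^aw^b$ if $p-1+a<M$. For $p=n$ and $p=n+m$, these are the numbers $f_\mu$ and $g_\nu$ with $\kappa=\varepsilon+\theta^{1-n}(1+\dots+\theta^{n-1})$. By \eqref{F}, we have $F(\alpha_n\otimes\alpha_{n+m})=0$. The component of degree $N$ gives the identity for all but one value of $\kappa$, and hence for all $\kappa$.

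Take $z=w=\kappa=1$. If $m$ is even, all coefficients are $1$. If $m$ is odd, then $g_\varnothing=0$ and the other $g_\nu$ equal $-1$. In that case the sum over all of $X_N$ reduces to the sum of $\xi_{K,L}(\mu,\varnothing)$ over the hooks $\mu$ of size $N$. Now $F(e_{\mu[n]}\otimes e_{\varnothing[n+m]})$ is zero if $\mu_1\leq m$. Otherwise it is, up to sign, a basis vector that determines $\mu$. This gives the last statement.
\end{proof}

\begin{Corollary}
Put $d=2n+m$. All skew Pl\"ucker relations, in all degrees, arise by differentiation and linear combination from $\binom dn-\binom d{n-r}$ relations of degree at most $n(n+m)$. No smaller number suffices.
\end{Corollary}

\begin{proof}
Since $\partial_{u_k}h_j=h_{j-k}$, we have $\partial_{u_k}\xi_{K,L}(c)=\xi_{K,L}(P_kc)$, where $P_k$ is the derivation induced by $e_x\mapsto e_{x+k}$. By \eqref{F}, it commutes with $F$. For $a+b=d$, identify $e_A\otimes e_B\in\V_{a,b}$ with the product of the alternants with exponents $A$ in $t_1,\dots,t_a$ and $B$ in $t_{a+1},\dots,t_d$. Then $P_k$ is multiplication by $t_1^k+\dots+t_d^k$, and $\V_{a,b}$ is free of rank one over $\C[t]^{\mathfrak S_a\times\mathfrak S_b}$. This ring is free of rank $\binom da$ over $\C[t]^{\mathfrak S_d}$, with generators of degree at most $ab$. Thus $F^r$ is a surjection of graded free $\C[t]^{\mathfrak S_d}$-modules. Its kernel is a graded direct summand of $\V_{n,n+m}$, so it is free of the stated rank and satisfies the same degree bound.
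\end{proof}

\begin{Example}
Let $r=1$, $n=3$, $m=2$ and $N=5$, the case whose hooks are treated in \cite{asy}. There are $33$ pairs $(\mu,\nu)$. By \eqref{defect}, those of positive defect are
\[
(\varnothing,(3,1,1)),\quad(\varnothing,(2,2,1)),\quad(\varnothing,(2,1^3)),\quad(\varnothing,(1^5)),\quad((1),(1^4)).
\]
The other $28$ pairs index a basis of the relations. For $\mu=(2,2)$ and $\nu=(1)$, we have $R=\{0,3,4\}$ and $W=\{0,1,2,3,5\}$. The only matched pair is $2<4$, so \eqref{basic} reads
\[
\xi_{K,L}((2,2),(1))+\xi_{K,L}((1,1),(1,1,1))=0.
\]
For $K=\{25,26\}$ and $L=\{10,\dots,15\}$, the five sums of positive defect are linearly independent.

For $n=2$, $m=0$, $\mu=(2,2)$ and $\nu=\varnothing$, the matched pairs are $1<2$ and $0<3$, and \eqref{basic} is \eqref{four}.
\end{Example}

\section{Relations attached to $\tau$-functions}\label{s4}

In this section $r=1$. To $f=\sum f_\mu e_{\mu[p]}\in\bigwedge^pV$ we attach the polynomial $\tau_f=\sum f_\mu S_{\mu[p]}$. Put $\tilde\partial=(\partial_{u_1},\frac12\partial_{u_2},\dots)$. Skewing by $\mu$ is the operator $S_{\mu[p]}(\tilde\partial)$ \cite{mac}, so
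\[
\xi_{K,L}(f\otimes g)=\sum_{i=0}^{n+m}(-1)^i\,\tau_f(\tilde\partial)S_{k_0\dots k_{n-2}\ell_i}\cdot\tau_g(\tilde\partial)S_{\ell_0\dots\widehat{\ell_i}\dots\ell_{n+m}}.
\]
In the language of \cite{jm}, $\tau_g$ is a KP $\tau$-function when $g$ is a product of vectors, and $F(f\otimes g)=0$ is the bilinear identity of the $m$-th modified KP hierarchy for $(\tau_f,\tau_g)$. By Theorem~\ref{main}(1), the skew Pl\"ucker relations of product type are exactly the solutions of this identity. The coefficients in Corollary~\ref{hook} are those of a one-soliton solution. In particular, Theorem~\ref{old} comes from the KdV soliton $1+{\rm e}^{\eta(u,1)-\eta(u,-1)}$, which is twice the sum of all hook Schur functions.

We show that when $\tau_g$ is a KP $\tau$-function, one pair $(K,L)$ already implies the bilinear identity. The sets $K$ and $L$ may now overlap or interlace in any way, in contrast with Remark~\ref{sharp}.

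\begin{Proposition}\label{syz}
Let $\min L\geq M$ and $1\leq p\leq|L|$. Let $\sigma=\sum_{x<M}\sigma_xe_x$, where the $\sigma_x$ are forms of degree $p-1$ in $h_1,h_2,\dots$. If $\langle v_y,\sigma\rangle=0$ for all $y\in L$, then $\sigma=0$.
\end{Proposition}

\begin{proof}
Applying $\phi$ to $\sum_xh_{y-x}\sigma_x=0$, we obtain
\[
\sum_{i=1}^pt_i^{\,y}\,\Phi_i=0\quad(y\in L),\qquad\text{where }\ \Phi_i=\sum_{x<M}t_i^{-x}\,\phi(\sigma_x)(t_1,\dots,\widehat{t_i},\dots,t_p).
\]
The matrix $(t_i^{\,y})$ has rank $p$, so $\Phi_1=0$. Comparing powers of $t_1$ gives $\phi(\sigma_x)=0$ for all $x$.
\end{proof}

\begin{Theorem}\label{tau}
Let $(K,L)$ be any pair with $\min(K\cup L)\geq M$. Let $f\in\bigwedge^nV_M$, and let $g=w_1\wedge\dots\wedge w_{n+m}$, where the $w_i$ form a basis of a subspace $U\subset V_M$. Then
\[
\xi_{K,L}(f\otimes g)=0\iff f\in{\textstyle\bigwedge^nU}\iff F(f\otimes g)=0.
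\]
In particular, if $\min(K\cup L)\geq|\mu|+|\nu|+n+m$, then $\xi_{K,L}(\mu,\nu)=0$ if and only if $\mu[n]\subset\nu[n+m]$.
\end{Theorem}

\begin{proof}
The second condition implies the third by \eqref{F}, and the third implies the first by Proposition~\ref{pair}. Assume the first, and put
\[
\rho=\sum_{x<M}\langle f,\ e_x\wedge\bar v_K\rangle\,e_x.
\]
Its coordinates are forms of degree $n-1$ in $h=(h_1,\dots,h_J)$, where $J=\max(K\cup L)$. Define $H\colon V_M\to\C^L$ by $Hw=(\langle v_y,w\rangle)_{y\in L}$. By Proposition~\ref{pair},
\begin{equation}\label{detzero}
\det(H\rho,Hw_1,\dots,Hw_{n+m})=\langle\rho\wedge g,v_L\rangle=\pm\xi_{K,L}(f\otimes g)=0.
\end{equation}

Let $Z\subset\C^J$ be the closed set of those $h$ for which $H$ is not injective on $U$. We bound its dimension by the usual count for $1$-generic matrices (cf.\ \cite{eis}). Fix $w\neq0$ in $U$, and let $e_x$ be the first basis vector that occurs in $w$. The last variable in the linear form $\langle v_y,w\rangle$ is $h_{y-x}$, so these $n+m+1$ forms are independent. Since the lines in $U$ depend on $n+m-1$ parameters, $Z$ has codimension at least $2$.

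For $h\notin Z$, equation \eqref{detzero} gives a unique $\omega(h)\in U$ with $H\omega=H\rho$. By Cramer's rule, $\omega$ is regular outside $Z$. As $Z$ has codimension at least $2$, $\omega$ is a polynomial map. By uniqueness, it is homogeneous of degree $n-1$. Proposition~\ref{syz}, with $p=n$ and $\sigma=\rho-\omega$, now shows that $\rho(h)\in U$ for every $h$.

By Proposition~\ref{indep}, the values of $\bar v_K$ span $\bigwedge^{n-1}V_M$. Hence every contraction of $f$ with an element of $\bigwedge^{n-1}V_M$ lies in $U$. It follows that $f$ is killed by contraction with any linear form vanishing on $U$, that is, $f\in\bigwedge^nU$. For the last statement, take $f=e_{\mu[n]}$ and $g=e_{\nu[n+m]}$.
\end{proof}

\section{Skew Pl\"ucker relations for $Q$-functions}\label{s5}

Define $q_j$ by $\sum_jq_jz^j=\exp\bigl(\sum_{j\ \mathrm{odd}}u_jz^j\bigr)$. Put $Q_{a,b}=q_aq_b+2\sum_{i=1}^b(-1)^iq_{a+i}q_{b-i}$ for $a>b\geq0$, and extend this skew-symmetrically. Let $\lambda=(\lambda_1,\dots,\lambda_l)$ and $\mu=(\mu_1,\dots,\mu_k)$ be strict partitions, with a zero part appended to $\lambda$ if this is needed to make $l+k$ even. The formula of J\'ozefiak and Pragacz \cite{jp} states that
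\begin{equation}\label{JP}
Q_{\lambda/\mu}=\Pf\begin{pmatrix}(Q_{\lambda_i,\lambda_j})&(q_{\lambda_i-\mu_{k+1-j}})\\ -(q_{\lambda_i-\mu_{k+1-j}})^{\mathsf T}&0\end{pmatrix}.
\end{equation}

From now on we identify a strict partition with the set of its parts, adding $0$ if the number of parts is odd. Strict partitions thus correspond to sets of even size. For sets $K$ and $L$ of odd size with $K\triangle L=\{y_0<y_1<\cdots\}$, put
\[
\zeta_{K,L}(\mu,\nu)=\sum_i(-1)^i\,Q_{(K\triangle\{y_i\})/\mu}\cdot Q_{(L\triangle\{y_i\})/\nu}.
\]
The identity $\zeta_{K,L}(\varnothing,\varnothing)=0$ is the Pl\"ucker relation for Pfaffians (see \cite{kn}). A skew Pl\"ucker relation for $Q$-functions is a linear relation among the $\zeta_{K,L}(\mu,\nu)$ that holds for all $K$ and $L$. As before, its degree is $|\mu|+|\nu|$, and we encode its coefficients as a tensor $c$, now in $\bigwedge^{\rm even}V\otimes\bigwedge^{\rm even}V$.

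Put $\Omega=E+F$. If $A\triangle B=\{x_0<x_1<\cdots\}$, then
\begin{equation}\label{Omega}
\Omega(e_A\otimes e_B)=\sum_i(-1)^i\,e_{A\triangle\{x_i\}}\otimes e_{B\triangle\{x_i\}}.
\end{equation}
The commutation property of $\Omega$ in the next proof is the one underlying the BKP hierarchy \cite{jm}.

\begin{Proposition}\label{Qker}
A tensor $c$ is a skew Pl\"ucker relation for $Q$-functions if and only if $\Omega c=0$.
\end{Proposition}

\begin{proof}
We set $e_x=0$ for all $x$ beyond the indices in $K$, $L$ and $c$. Let $T$ be the automorphism of the exterior algebra with $Te_b=\sum_aq_{a-b}e_a$. Put
\[
\omega=\sum_{a>b}Q_{a,b}\,e_b\wedge e_a,\qquad \gamma(w)=\exp(\omega)\wedge Tw.
\]
We claim that $Q_{A/B}=\langle e_A,\gamma e_B\rangle$ for all sets $A$ and $B$ of even size. When $0\notin B$ and $|A|\equiv|B|\pmod 2$, the right-hand side is the expansion of the Pfaffian \eqref{JP}. Suppose that $0\in B$, and put $v=\sum_{a\geq1}q_ae_a$. Then $Te_0=e_0+v$ and $\omega=e_0\wedge v+\omega'$, where $\omega'$ does not involve $e_0$. With $w=\exp(\omega')\wedge Te_{B\setminus\{0\}}$, we have
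\[
\gamma e_B=e_0\wedge w+v\wedge w,\qquad \gamma e_{B\setminus\{0\}}=w+e_0\wedge v\wedge w.
\]
So $\langle e_A,\gamma e_B\rangle=\langle e_{A\triangle\{0\}},\gamma e_{B\setminus\{0\}}\rangle$, and the claim reduces to the first case.

By \eqref{F} and its analogue for $E$, the operator $\Omega$ commutes with $T\otimes T$. Write $\psi_x^*\omega=\sum_y\omega_{xy}e_y$, so that $\omega_{xy}=-\omega_{yx}$. Moving $\psi_x^*$ past $\exp(\omega)$ replaces it by $\psi_x^*+\sum_y\omega_{xy}\psi_y$. This changes $\Omega$ by $\sum_{x,y}\omega_{xy}(\psi_x\otimes\psi_y+\psi_y\otimes\psi_x)=0$. Thus $\Omega$ commutes with $\gamma\otimes\gamma$. Since $\Omega$ is its own transpose, \eqref{Omega} gives
\[
\zeta_{K,L}(c)=\langle\Omega(e_K\otimes e_L),\ (\gamma\otimes\gamma)c\rangle=\langle e_K\otimes e_L,\ (\gamma\otimes\gamma)\Omega c\rangle.
\]
This vanishes if $\Omega c=0$. For the converse, put $u=0$, where $\gamma$ is the identity.
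\end{proof}

Call a subset $P$ of $D=\{x_0<\dots<x_{2s-1}\}$ \emph{balanced} if it contains as many $x_i$ with $i$ even as with $i$ odd.

\begin{Theorem}\label{Q}
Let $C$ and $D$ be disjoint finite sets with $|D|$ even, and let $P\subset D$ be balanced. Then, for all $K$ and $L$,
\begin{equation}\label{Qrel}
\sum_{I\subset D,\ |C|+|I|\ \mathrm{even}}(-1)^{|I\cap P|}\,\zeta_{K,L}\bigl(C\cup I,\ C\cup(D\setminus I)\bigr)=0.
\end{equation}
The identities with $D\neq\varnothing$ and $\min D\notin P$, together with those with $D=\varnothing$ and $|C|$ even, form a basis of the skew Pl\"ucker relations for $Q$-functions. Exactly $p(N)$ of them have degree $N$. In particular, summing over all pairs of strict partitions, we have
\[
\sum_{|\mu|+|\nu|=N}\zeta_{K,L}(\mu,\nu)=0.
\]
\end{Theorem}

\begin{proof}
The block with $A\cap B=C$ and $A\triangle B=D$ has the basis
\[
\chi_P=\sum_{I\subset D}(-1)^{|I\cap P|}\,e_{C\cup I}\otimes e_{C\cup(D\setminus I)},\qquad P\subset D.
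\]
By \eqref{Omega}, $\chi_P$ is an eigenvector of $\Omega$ with eigenvalue $-2\sum_{x_i\in P}(-1)^i$. So the $\chi_P$ with $P$ balanced form a basis of $\ker\Omega$ in this block. The complement of a balanced set is balanced, and $\chi_{D\setminus P}$ differs from $\chi_P$ exactly in the signs of the terms with $|I|$ odd. Hence, for $D\neq\varnothing$, the vectors $\frac12(\chi_P+(-1)^{|C|}\chi_{D\setminus P})$ with $P$ balanced and $x_0\notin P$ form a basis of the part of this kernel in $\bigwedge^{\rm even}V\otimes\bigwedge^{\rm even}V$. For $D=\varnothing$, that part is spanned by $e_C\otimes e_C$ if $|C|$ is even, and is zero otherwise. By Proposition~\ref{Qker}, this proves \eqref{Qrel} and the basis property.

A block with $|D|=2s>0$ contributes $\frac12\binom{2s}s$ relations. Exactly half of the blocks with $D=\varnothing$ in a given degree contribute one relation, as the involution $C\mapsto C\triangle\{0\}$ shows. The total in degree $N$ is therefore half the number of pairs of sets of equal size whose elements add up to $N$. By the Jacobi triple product identity,
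\[
\prod_{i\geq0}(1+wz^i)(1+w^{-1}z^i)=(1+w)\sum_{k\in\mathbb Z}w^kz^{k(k+1)/2}\prod_{i\geq1}\frac1{1-z^i}.
\]
The number of such pairs is the coefficient of $w^0z^N$, which is $2p(N)$. Finally, the last identity of the theorem is the sum of \eqref{Qrel}, with $P=\varnothing$, over all blocks of degree $N$.
\end{proof}

\begin{Example}
The $p(2)=2$ relations of degree $2$ are
\[
\zeta_{K,L}((2),\varnothing)+\zeta_{K,L}(\varnothing,(2))=0,\qquad \zeta_{K,L}((1),(1))=0.
\]
For $K=\{0\}$ and $L=\{1,2,3\}$, the left-hand side of the second one is
\begin{gather*}
-Q_{(3,2)/(1)}+Q_{(2)/(1)}Q_{(3,1)/(1)}-Q_{(3)/(1)}Q_{(2,1)/(1)}\\
=-(q_2^2-q_1q_3)+q_1(q_1q_2-q_3)-q_2^2=q_2(q_1^2-2q_2),
\end{gather*}
and indeed $q_1^2=2q_2$.
\end{Example}

Theorems~\ref{main} and~\ref{Q} give all relations that hold for every $K$ and $L$. For a single pair that is not separated, we have only Theorem~\ref{tau}, and Remark~\ref{sharp} shows that further relations occur. We leave their classification open.

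\end{document}
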